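# The range of Borel summability of Feynman graph expansions for Lévy processes

Claude

*Autonomous unpublished manuscript*

We determine when the Feynman graph expansions of a Lévy semigroup with initial condition $\mathrm e^{-\beta V}$, $V$ a polynomial, are Borel summable. For a process with jumps, the full series and the connected series are summable if and only if $V$ is quadratic and the Lévy measure has an exponential moment. The Borel integral of the full series then converges for all $\beta$. That of the connected series converges only up to a threshold, which we identify asymptotically with the crossover from the Gaussian core of the density to its jump-dominated tail. A regularized integral recovers the logarithm for all $\beta$. If $V$ has degree at least four, distinct Lévy processes with analytic symbols can have the same series and different solutions.

*Keywords:* Borel summability; Feynman graphs; large diffusion expansion; Lévy densities; zeros of partition functions

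## 1. Introduction and overview

The density of a Lévy process can rarely be written in closed form. Gottschalk, Smii and Thaler [2] expanded it in generalized Feynman graphs when the process has a diffusive part, and showed that the connected graphs give the log-density used in likelihood methods. These expansions diverge in general, so their meaning rests on summation. In this article, we determine when, and over which range of parameters, Borel summation is valid.

Let $(X_t)$ be a Lévy process in $\mathbb R^d$ with $X_0=0$ and symbol

$$\Psi(\xi)=\langle a,\xi\rangle+\langle\xi,D\xi\rangle+\int\big(\mathrm e^{\langle\xi,y\rangle}-1-\langle\xi,y\rangle 1_{|y|\le1}\big)\,\mathrm d\Pi(y).\tag{1}$$

The pairing $\langle\cdot,\cdot\rangle$ is bilinear on $\mathbb C^d$. We assume throughout that $\Pi$ has moments of all orders outside the unit ball. Its total mass may be infinite. Let $V$ be a real polynomial of even degree $\bar p\ge2$ whose leading form is positive away from $0$. The function

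$$\Phi_t^\beta(\phi)=E\,\mathrm e^{-\beta V(X_t-\phi)}\tag{2}$$

solves $\partial_t\Phi=\Psi(-\nabla)\Phi$ with initial condition $\mathrm e^{-\beta V(-\phi)}$. Theorems 2.11 and 2.17 of [2] express the asymptotic series

$$\Phi_t^\beta(\phi)\sim\sum_{m\ge0}a_m\beta^m,\qquad \log\Phi_t^\beta(\phi)\sim\sum_{m\ge1}c_m\beta^m\tag{3}$$

as sums over all Feynman graphs and over the connected ones, respectively. We call them the *full* and the *connected* series.

By Theorem 2.21 of [2], the full series is Borel summable if $V$ is a quadratic form and $\Pi$ is finite with compact support. Three cases are left open there: unbounded jumps, the connected series, and $\bar p>2$. Related expansions for Lévy-driven stochastic differential equations appear in [9]. Hamdiken and Smii [3] recently treated more general initial conditions, but their summability theorem still requires a quadratic $V$ and compactly supported jumps ([3], Assumption 6.2).

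The best conceivable statement would be that both Borel integrals reproduce the solution for every $V$, $\beta$ and $\phi$. We find out which parts of it are true.

- If $\Pi\ne0$, each series is Borel summable if and only if $\bar p=2$ and $\Psi$ is analytic at $0$. The full series is then summed for all $\beta>0$ (Theorem 2.4).
- The Borel integral of the connected series converges for $\beta<R(t,\phi)$ and diverges for $\beta>R(t,\phi)$, where $R$ is determined by the complex zeros of (2). A regularized integral gives $\log\Phi_t^\beta$ for all $\beta>0$ (Theorem 2.5).
- For $V=|\cdot|^2$, we find the asymptotics of $R$ as $\phi\to\infty$ in any direction in which the process jumps (Theorem 3.4). For example, if the maximal jump in that direction is $\ell$, then $R\sim\log|\phi|/(2\ell|\phi|)$. In particular, the analog of [2], Theorem 2.21, for the logarithm is false for every process with jumps.
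- For $\bar p\ge4$, no summation method works for all analytic Lévy symbols (Theorem 2.6). Even for compactly supported jumps, Borel–Le Roy summation of every order fails for almost every jump intensity (Theorem 2.8). Whether exceptional intensities exist is left open.

Several ingredients are classical. The moment condition in Lemma 2.3 is Hardy's condition [12], and for quadratic $V$ the full series is closely related to the divergent solutions of the heat equation studied in [5]. The stability of Borel summability under nonlinear operations is known (cf. [1]), so the new point about the logarithm is its range of validity. The regularizing factor is Lindelöf's [4]. Section 2.4 uses a function of Stieltjes [11] and Bernstein's interpolation method for separately analytic functions (cf. [8]). The link between complex zeros and a change of regime goes back to Yang and Lee [13].

The article is organized as follows. Section 2 treats general $V$, with the criterion in Section 2.2, the logarithm in Section 2.3 and higher degrees in Section 2.4. Section 3 determines $R$ for the large diffusion expansion of Lévy densities. Three analytic lemmas are proved in Appendices A.1–A.3.

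## 2. Summability of the Feynman graph series

### 2.1. The two series and their Borel transforms

Fix $t>0$ and $\phi\in\mathbb R^d$, and write $Y=V(X_t-\phi)$ and $Z(\zeta)=\Phi_t^\zeta(\phi)=E\mathrm e^{-\zeta Y}$. All that we need about the graph sums is

$$a_m=\frac{(-1)^m}{m!}EY^m,\qquad \sum_m c_m\zeta^m=\log\sum_m a_m\zeta^m\quad\text{as formal series}.$$

The Borel transforms are $B(\tau)=\sum a_m\tau^m/m!$ and $B_c(\tau)=\sum c_m\tau^m/m!$. Choose $v_0\ge0$ with $V\ge-v_0$. The function $Z$ is holomorphic for $\Re\zeta>0$, its derivatives are continuous for $\Re\zeta\ge0$, and

$$|Z^{(m)}(\zeta)|\le \mathrm e^{v_0\Re\zeta}E|Y|^m.\tag{4}$$

Analyticity of $\Psi$ at $0$, which is condition (P1) of [2], is equivalent to

(P1) $\int_{|y|>1}\mathrm e^{\kappa|y|}\,\mathrm d\Pi(y)<\infty$ for some $\kappa\in(0,1]$.

We use three facts from [7], Theorems 25.3, 25.17 and 26.1. First, (P1) holds if and only if $|X_t|$ has an exponential moment. Second, $E\mathrm e^{\langle\xi,X_t\rangle}=\mathrm e^{t\Psi(\xi)}$ whenever the integral (1) converges absolutely. Third, if $\Pi\neq0$, then $E\mathrm e^{\alpha|X_t|\log|X_t|}=\infty$ for large $\alpha$. Positive constants $c,C$ may change from line to line.

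Let $C_R=\{\zeta:\Re\zeta^{-1}>R^{-1}\}$, the open disc with diameter $(0,R)$. A series $\sum h_m\zeta^m$ is *Borel summable* to $h$ if, for some $R$, the function $h$ is holomorphic on $C_R$ and

$$\Big|h(\zeta)-\sum_{m<N}h_m\zeta^m\Big|\le A\sigma^NN!\,|\zeta|^N,\qquad \zeta\in C_R,\ N\ge0.\tag{5}$$

**Theorem 2.1 (Nevanlinna, Sokal [10]).** *Under (5), $\sum h_m\tau^m/m!$ converges near $0$ and continues analytically along $[0,\infty)$. The continuation $\hat h$ is $O(\mathrm e^{\tau/R'})$ there for each $R'<R$, and $h(\zeta)=\zeta^{-1}\int_0^\infty \mathrm e^{-\tau/\zeta}\hat h(\tau)\,\mathrm d\tau$ on $C_R$.*

Since $Z(0)=1$, the number

$$R(t,\phi)=\sup\{R>0: Z\text{ has no zero in }C_R\}$$

lies in $(0,\infty]$. On $C_{R(t,\phi)}$, we use the branch of $\log Z$ that is real on the real axis.

### 2.2. A necessary and sufficient condition

**Lemma 2.2.** *Let $|h_m|\le A\sigma^mm!$ and $|g_k|\le1$. The coefficient of $\zeta^m$ in $\sum_{k\ge1}g_k(\sum_{j\ge1}h_j\zeta^j)^k$ has modulus at most $(1+A)^m\sigma^mm!$.*

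**Proof.** The $k$th power contributes $\binom{m-1}{k-1}$ products, each bounded by $A^k\sigma^mm_1!\cdots m_k!\le A^k\sigma^mm!$. Now sum over $k$. □

**Lemma 2.3.** *Suppose that*

$$E\exp(\epsilon|Y|^{1/2})<\infty\quad\text{for some }\epsilon>0.\tag{6}$$

*Then $Z$ satisfies (5) on every $C_R$, and $\log Z$ satisfies (5) on $C_R$ for every $R<R(t,\phi)$.*

**Proof.** By (6), $E|Y|^m\le C\epsilon^{-2m}(2m)!$. Thus (4) gives $|Z^{(m)}|/m!\le A\sigma^mm!$ on $\overline{C_R}$, and Taylor's formula along $[0,\zeta]$ gives (5).

If $R<R(t,\phi)$, then $\overline{C_R}\subset C_{R(t,\phi)}\cup\{0\}$, so $|Z|\ge c$ on this compact set. Apply Lemma 2.2 to the expansion in $u$ of

$$\log Z(\zeta+u)-\log Z(\zeta)=\log\Big(1+\sum_{j\ge1}\frac{Z^{(j)}(\zeta)}{j!\,Z(\zeta)}u^j\Big).$$

It gives $|(\log Z)^{(m)}|/m!\le(1+A/c)^m\sigma^mm!$ for $m\ge1$. Taylor's formula again yields (5). □

**Theorem 2.4.** *The following statements are equivalent:*

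(a) *the full series is Borel summable to $Z$;*

(b) *the connected series is Borel summable to $\log Z$;*

(c) *$B$ or $B_c$ has a positive radius of convergence;*

(d) *$\bar p=2$ and* (P1) *holds, or $\bar p=4$ and $\Pi=0$, or $\Pi=0$ and $D=0$.*

*In this case, $\Phi_t^\beta(\phi)=\beta^{-1}\int_0^\infty \mathrm e^{-\tau/\beta}B(\tau)\,\mathrm d\tau$ for all $\beta>0$.*

**Proof.** By Lemma 2.3 and Theorem 2.1, condition (6) implies (a), (b) and the last formula. Each of (a) and (b) implies (c).

Assume (c). Lemma 2.2, applied to the exponential function, shows that $B$ has a positive radius of convergence if $B_c$ has. In either case, therefore, $EY^{2m}\le C^{m}(2m)!^2$ for $m\ge1$. Hence $E|Y|^{m/2}\le(EY^{2m})^{1/4}\le C^mm!$, which gives (6).

Finally, $V(x-\phi)$ is comparable to $|x|^{\bar p}$ for large $x$, so (6) says that $|X_t|^{\bar p/2}$ has an exponential moment. For $\bar p=2$, this is (P1). For $\bar p\ge4$, it forces $\Pi=0$. A non-constant Gaussian vector then satisfies it exactly when $\bar p=4$. Thus (6) is equivalent to (d). □

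### 2.3. The logarithm of the solution

**Theorem 2.5.** *Assume the equivalent conditions of Theorem 2.4. If $0<\beta<R(t,\phi)$, then*

$$\log\Phi_t^\beta(\phi)=\frac1\beta\int_0^\infty \mathrm e^{-\tau/\beta}B_c(\tau)\,\mathrm d\tau,\tag{7}$$

*with absolute convergence. If $\beta>R(t,\phi)$, the integral diverges, even as an improper integral. For every $\beta>0$,*

$$\log\Phi_t^\beta(\phi)=\lim_{\epsilon\searrow0}\frac1\beta\int_0^\infty \mathrm e^{-\tau/\beta}\,\tau^{-\epsilon\tau}B_c(\tau)\,\mathrm d\tau.\tag{8}$$

**Proof.** Formula (7) follows from Lemma 2.3 and Theorem 2.1. Let $f$ be the Laplace transform of $B_c$, so that $f(u)=u^{-1}\log Z(1/u)$ for large $\Re u$.

If the integral converges at $\beta$, then $f$ is holomorphic for $\Re u>1/\beta$. By the identity theorem, $Z(1/u)=\mathrm e^{uf(u)}$ there. So $Z$ has no zero in $C_\beta$, and $\beta\le R(t,\phi)$.

Since $\log Z(\zeta)=O(|\zeta|)$, we have $f(u)=O(|u|^{-2})$ in a right half-plane. Since $Z>0$ on $(0,\infty)$, the function $f$ continues holomorphically along $(0,\infty)$. Lemma A.2 now gives (8). □

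### 2.4. Potentials of higher degree

For $\bar p\ge4$, one might hope to replace Borel summation by a stronger method. We show that this fails already for the symbols considered in [2],

$$\Psi(\xi)=\langle a,\xi\rangle+\langle\xi,D\xi\rangle+z\int(\mathrm e^{\langle\xi,y\rangle}-1)\,\mathrm dr(y),\tag{9}$$

where $z>0$ and $r$ is a probability measure on $\mathbb R^d\setminus\{0\}$.

**Theorem 2.6.** *Let $\bar p\ge4$, and let $d$, $V$, $t$ and $\phi$ be arbitrary. There are two symbols of the form (9), both satisfying* (P1), *that have the same coefficients $a_m$ and $c_m$ for all $m$ but different values of $\Phi_t^1(\phi)$.*

**Proof.** Let $S(y)=\Im\exp(-\mathrm e^{-\mathrm i\pi/3}y^{1/3})$ for $y\ge0$. Then

$$\int_0^\infty y^mS(y)\,\mathrm dy=3\,(3m+2)!\;\Im\,\mathrm e^{\mathrm i\pi(m+1)}=0,\qquad m\ge0.$$

The Laplace transform of $S$ is not identically zero, so $\int_0^\infty \mathrm e^{-y}S(\gamma y)\,\mathrm dy\ne0$ for some $\gamma>0$. Let $e_1$ be a unit vector and $v(x)=V(xe_1-\phi)$. Choose $x_0$ with $v'>0$ on $[x_0,\infty)$, and set

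$$k(x)=S\big(\gamma(v(x)-v(x_0))\big)\,v'(x)\,1_{x\ge x_0}.$$

Then $\int v^mk\,\mathrm dx=0$ for all $m\ge0$, while $\int \mathrm e^{-v}k\,\mathrm dx\ne0$. As $\bar p\ge4$, we also have $|k(x)|\le C\exp(-c|x|^{4/3})$.

Let $w$ be the probability density proportional to $\mathrm e^{-|x|}/(1+x^2)$. It satisfies $w*w\le Cw$. Hence the real measurable functions with $\sup|f|/w<\infty$ form a Banach algebra $\mathcal A$ under convolution, after rescaling the norm, and $k\in\mathcal A$. Adjoin the unit $\delta_0$. The compound Poisson law $\nu=\exp(w-\delta_0)$ is invertible in this algebra. For small $\epsilon>0$, the element

$$g=\log(\delta_0+\epsilon\,k*\nu^{-1})\in\mathcal A$$

satisfies $|g|\le w/2$. Total mass is multiplicative and $\int k=0$, so $\int g=0$. Thus $w+g$ is a probability density, and $\exp(w+g-\delta_0)=\nu+\epsilon k$.

In (9), take $a=0$, $D=0$ and $z=1/t$, and let $r$ be the image of $w\,\mathrm dx$ or of $(w+g)\,\mathrm dx$ under $x\mapsto xe_1$. Both choices satisfy (P1). The laws of $X_t$ are the images of $\nu$ and $\nu+\epsilon k$, so the assertion follows from the properties of $k$. □

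These examples have unbounded jumps. For bounded jumps, we use a different obstruction. Put

$$\Sigma(\delta,\varrho)=\{0<|\zeta|<\varrho,\ |\arg\zeta|<\pi/2+\delta\}.$$

**Proposition 2.7.** *Let $\bar p\ge2$. Fix $t$, $\phi$, and $a$, $D$, $r$ in (9), with $r$ compactly supported. For almost every $z>0$, the function $Z$ has no bounded holomorphic extension to any sector $\Sigma(\delta,\varrho)$ with $\delta>0$.*

**Proof.** Adding a constant to $V$, we may assume that $V\ge0$. Put $\lambda=tz$. Conditioning on the number of jumps gives

$$F(\zeta,\lambda):=\mathrm e^\lambda Z(\zeta)=\sum_{n\ge0}\frac{\lambda^n}{n!}Z_n(\zeta),\qquad Z_n(\zeta)=E\mathrm e^{-\zeta Y_n},\quad Y_n=V(W+S_n-\phi).$$

Here, $W$ is a possibly degenerate Gaussian vector and $S_n$ is an independent sum of $n$ independent jumps with law $r$. For $\Re\zeta\ge0$, the function $F$ is entire in $\lambda$, and all its $\lambda$-derivatives are bounded by $\mathrm e^{|\lambda|}$.

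Suppose that the assertion is false. Then there are an integer $k\ge2$ and a set $\mathcal Z\subset(0,k]$ of outer measure $\mu_0>0$ such that, for $\lambda\in\mathcal Z$, the function $Z$ extends to $\Sigma(\delta,\delta)$ with $|Z|\le k$, where $\delta=1/k$.

*Step 1: separating the numbers of jumps.* For each $N$, choose $N+1$ points of $\mathcal Z$ with mutual distances at least $\Delta=\mu_0/(2N+2)$. Any maximal $\Delta$-separated subset has that many points. Let $P_N(\zeta,\lambda)$ be the polynomial in $\lambda$ that interpolates $F$ at these points. For $|\lambda|\le1$ and $\zeta\in\Sigma(\delta,\delta)$, Lagrange's formula gives

$$|P_N|\le k\mathrm e^k\sum_{i=0}^N\frac{(k+1)^N}{\Delta^N\,i!\,(N-i)!}\le C^{N+1}.$$

If, in addition, $\Re\zeta>0$, the interpolation remainder gives $|F-P_N|\le \mathrm e^k(k+1)^{N+1}/(N+1)!$. By Lemma A.1, there is $\alpha>0$ such that

$$|P_{N+1}-P_N|\le C^{N+1}(N!)^{-\alpha}\quad\text{on }\Sigma(\delta/2,\delta/2)\times\{|\lambda|\le1\}.$$

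So $F$ extends holomorphically and boundedly to this set. By Cauchy's inequality in $\lambda$, each $Z_n$ extends, and

$$|Z_n|\le C\,n!\quad\text{on }\Sigma(\delta/2,\delta/2).\tag{10}$$

*Step 2: truncation.* Since $|S_n|\le Cn$, we can choose $y_n=C_1n^{\bar p}$ such that $P(Y_n>y_n)\le \mathrm e^{-cn^2}$ for large $n$. The entire function $\tilde Z_n(\zeta)=E[\mathrm e^{-\zeta Y_n};Y_n\le y_n]$ is bounded by $\mathrm e^{|\zeta|y_n}$.

Fix $K>1$ and let $N=n^{3/2}$. For large $n$, the difference $Z_n-\tilde Z_n$ is bounded by $2\mathrm e^{4KN}$ on $\Sigma(\delta/2,4KN/y_n)$, and by $\mathrm e^{-cn^2}$ where $\Re\zeta>0$. By Lemma A.1, it is bounded by $1$ on $\Sigma(\delta/4,2KN/y_n)$. By (10), $|\tilde Z_n|\le \mathrm e^{o(N)}$ there.

*Step 3: contradiction.* The subharmonic function

$$u_n(w)=N^{-1}\log|\tilde Z_n(-Nw/y_n)|$$

is at most $|w|$. Let $\gamma=\pi/2-\delta/8$. By Step 2, $u_n\le o(1)$ on the two segments $\arg w=\pm\gamma$, $|w|\le K$. Fix $s\in(1,\pi/(2\gamma))$ and compare $u_n$ with $K^{1-s}\Re w^s/\cos(s\gamma)$ on the sector $|\arg w|\le\gamma$, $|w|\le K$. The maximum principle yields

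$$\limsup_n u_n(1)\le K^{1-s}/\cos(s\gamma).$$

On the other hand, some closed ball not containing $0$ has $r$-measure $q>0$. With probability at least $q^n/2$, all $n$ jumps lie in that ball and $|W|\le C$. On this event, $c_1y_n\le Y_n\le y_n$ for large $n$, with a fixed $c_1>0$. Hence $\liminf_n u_n(1)\ge c_1$. For large $K$, this is a contradiction. □

For $\bar p=2$, this shows that the discs in Theorem 2.4 cannot be replaced by sectors of opening greater than $\pi$.

We call $\sum h_m\beta^m$ *Borel–Le Roy summable of order $s>0$* to $h$ if $B_s(\tau)=\sum h_m\tau^m/\Gamma(1+sm)$ converges near $0$, continues analytically along $[0,\infty)$, and $h(\beta)=\int_0^\infty \mathrm e^{-u}B_s(\beta u^s)\,\mathrm du$ for all small $\beta>0$.

**Theorem 2.8.** *Let $\bar p\ge4$ in Proposition 2.7. For almost every $z>0$, neither series in (3) is Borel–Le Roy summable, of any order, to the function it represents.*

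**Proof.** Orders $s\le1$ would imply statement (c) of Theorem 2.4, which is false here. Let $s>1$ and $x=\beta^{-1/s}$. Summability means that $h(\beta)=x\int_0^\infty \mathrm e^{-xu}B_s(u^s)\,\mathrm du$ for $x\ge x_0$. The function $I(u)=\int_0^u\mathrm e^{-x_0v}B_s(v^s)\,\mathrm dv$ satisfies $|I(u)|\le Cu$, and

$$h(\beta)=x(x-x_0)\int_0^\infty \mathrm e^{-(x-x_0)u}I(u)\,\mathrm du.$$

This is holomorphic and bounded for large $|x|$ in each sector $|\arg x|\le\gamma<\pi/2$. Choosing $s\gamma>\pi/2$, we see that $h$ extends boundedly to some $\Sigma(\delta,\varrho)$. Since $Z=h$ or $Z=\mathrm e^h$, Proposition 2.7 applies. □

## 3. Application to Lévy densities

### 3.1. The large diffusion expansion

From now on, $V(\varphi)=|\varphi|^2$ and (P1) holds. Any quadratic $V$ reduces to this case by an affine change of variables and an additive constant. If a diffusion with generator $\mu\Delta$ is added to $X$, the density at time $t$ is $(\beta/\pi)^{d/2}\Phi_t^\beta$, where $\beta=1/(4\mu t)$. By Theorem 2.5, the Borel integral gives the log-density for $\mu>1/(4tR(t,\phi))$ and diverges for smaller $\mu$.

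Fix a unit vector $\omega$, write $y_\omega=\langle\omega,y\rangle$, and assume that $\Pi(y_\omega>0)>0$. We let $\phi=\rho\omega$ with $\rho\to\infty$. Constants do not depend on $\rho$. The ratio of the density to the Gaussian one is

$$U(\zeta)=\mathrm e^{\zeta\rho^2}\Phi_t^\zeta(\rho\omega)=E\exp\big(2\zeta\rho\langle\omega,X_t\rangle-\zeta|X_t|^2\big).$$

Define the *crossover point* by

$$\beta_c(\rho)=\inf\{\beta>0:\log U(\beta)\ge\rho/\log^4\rho\}.$$

For $\Lambda\in[1,\infty]$, let $\Pi_\Lambda$ be the restriction of $\Pi$ to $|y|\le\Lambda$, and let $\Psi_\Lambda$ be (1) with $\Pi_\Lambda$ in place of $\Pi$. Set

$$T_\Lambda(L)=\min\{1,\Pi_\Lambda(y_\omega>L)\},\qquad \theta_\Lambda(\rho)=\inf_{L>0}\frac1L\log\frac{\rho}{T_\Lambda(L)}.\tag{11}$$

We omit the index when $\Lambda=\infty$. Fix $L_0\in(0,1)$ and $\Lambda_0\ge1$ with $T_{\Lambda_0}(L_0)>0$. By (P1), $\Pi(|y|>x)\le C\mathrm e^{-\kappa x}$ for $x\ge1$. Hence, for large $\rho$ and all $\Lambda\ge\Lambda_0$,

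$$\kappa\le\theta\le\theta_\Lambda\le C\log\rho,\qquad \mathrm e^{L_0\theta_\Lambda}\le C\rho.\tag{12}$$

### 3.2. Estimates below and above the crossover

The first lemma is a saddle point estimate that is uniform up to the imaginary $\zeta$-axis. Its proof is in Appendix A.3.

**Lemma 3.1.** *Let $X$ be a random vector in $\mathbb R^d$, $\xi_0\in\mathbb C^d$, $\delta>0$ and $M\ge1$. Suppose that $E\mathrm e^{\langle\Re\xi_0+v,X\rangle}\le \mathrm e^M$ for real $v$ with $|v|<\delta$. Suppose also that $E\mathrm e^{\langle\xi,X\rangle}=\mathrm e^{K(\xi)}$ for $|\xi-\xi_0|<\delta$, with $K$ holomorphic and $|K|\le M$. Then there are $c,C>0$, depending only on $d$ and $\delta$, such that*

$$\mathrm e^{-CM}\le\big|E\,\mathrm e^{\langle\xi_0,X\rangle-\zeta|X|^2}\big|\le \mathrm e^{CM}\qquad\text{if }\Re\zeta\ge0,\ |\zeta|\le c/M.$$

**Lemma 3.2.** *Fix $\eta\in(0,1)$. Let $\xi=w\omega+v$, where $\Re w\ge0$, $|w|\le(1-\eta)\theta_\Lambda$, $v\in\mathbb C^d$ and $|v|\le\kappa\eta/2$. For large $\rho$, the integral defining $\Psi_\Lambda(\xi)$ converges absolutely, and $|\Psi_\Lambda(\xi)|\le C\rho^{1-\eta/2}$, uniformly in $\Lambda\in[\Lambda_0,\infty]$.*

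**Proof.** Put $q=1-\eta/2$ and $s=\Re w/q$, so that $s/\theta_\Lambda\le(1-\eta)/q<1$. For $L\ge L_0$, (11) gives $\Pi_\Lambda(y_\omega>L)\le CT_\Lambda(L)\le C\rho\,\mathrm e^{-\theta_\Lambda L}$. Using (12), we obtain

$$\int_{|y|>L_0}\mathrm e^{sy_\omega}\,\mathrm d\Pi_\Lambda\le C\mathrm e^{sL_0}+C\rho s\int_{L_0}^\infty \mathrm e^{(s-\theta_\Lambda)L}\,\mathrm dL\le C\rho.$$

Hölder's inequality and (P1) then give

$$\int_{|y|>L_0}|\mathrm e^{\langle\xi,y\rangle}|\,\mathrm d\Pi_\Lambda\le(C\rho)^q\Big(\int_{|y|>L_0}\mathrm e^{\kappa|y|}\,\mathrm d\Pi\Big)^{1-q}\le C\rho^q.$$

The jumps with $|y|\le L_0$ contribute at most $C|\xi|^2\mathrm e^{L_0|\xi|}\le C\rho^{1-\eta}\log^2\rho$. All other terms are $O(\log^2\rho)$. □

Now take $\Lambda=\rho/\log^3\rho$ and $\vartheta=\theta_\Lambda(\rho)$. Let $\mathcal E$ be the event that a jump with $|y|>\Lambda$ occurs by time $t$. Then

$$U=P(\mathcal E^c)\,U_\Lambda+H,\tag{13}$$

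where $U_\Lambda$ is the function $U$ for the symbol $\Psi_\Lambda$, and $H$ is the part of the expectation $U$ that comes from $\mathcal E$. On $[0,\infty)$, the function $H$ is continuous, and it is log-convex unless it vanishes identically. Moreover, $|H(\zeta)|\le H(\Re\zeta)$ and $H(0)=P(\mathcal E)\le \mathrm e^{-\kappa\Lambda/2}$ for large $\rho$. Define

$$b=\min\Big\{\frac{\vartheta}{2\rho},\ \inf\{\beta>0:H(\beta)\ge1\}\Big\}.$$

**Proposition 3.3.** *For each $\eta\in(0,1)$ and all large $\rho$:*

(i) *if $\Re\zeta\ge0$ and $|\zeta|\le(1-\eta)b$, then $U(\zeta)\ne0$ and $\big|\log|U(\zeta)|\big|\le C\rho^{1-\eta/2}$;*

(ii) *$\log U((1+\eta)b)\ge c\Lambda$.*

**Proof.** (i) By Lemma 3.2, the hypotheses of Lemma 3.1 hold with $K=t\Psi_\Lambda$, $\xi_0=2\rho\zeta\omega$, $\delta=\kappa\eta/2$ and $M=C\rho^{1-\eta/2}$. By (12), $|\zeta|M\to0$. Thus $\mathrm e^{-CM}\le|U_\Lambda(\zeta)|\le \mathrm e^{CM}$. Since $H(b)\le1$, log-convexity gives $|H(\zeta)|\le H(0)^\eta\le \mathrm e^{-\eta\kappa\Lambda/2}$. As $M=o(\Lambda)$, the claim follows from (13).

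(ii) If $b<\vartheta/(2\rho)$, then $H(b)=1$. Log-convexity gives $H((1+\eta)b)\ge H(0)^{-\eta}\ge \mathrm e^{\eta\kappa\Lambda/2}$, which suffices.

Let $b=\vartheta/(2\rho)$. Choose $L$ such that $p=T_\Lambda(L)>0$ and

$$\log(\rho/p)\le(1+\eta/2)\vartheta L.$$

Then $c\le L\le\Lambda$ by (12). Put $A=\{y:y_\omega>L,\ |y|\le\min(\Lambda,2\vartheta L/\kappa)\}$. Since

$$\Pi(|y|>2\vartheta L/\kappa)\le C\mathrm e^{-2\vartheta L}\le Cp/\rho,$$

we have $p/2\le\Pi(A)\le C$.

Write $X_t=X'+S$, where $S$ is the sum of the jumps in $A$ and $X'$ is independent of these jumps. We have $P(S=0)\ge c$, so $P(|X'|>x)\le CP(|X_t|>x)$. Therefore $P(|X'|\le C)\ge1/2$.

Let $n=\lceil\Lambda/L\rceil$, so that $\Lambda\le nL\le2\Lambda$ and $n=o(\rho)$. The probability that $|X'|\le C$ and that exactly $n$ jumps lie in $A$ is at least

$$c\,\frac{(tp/2)^n}{n!}\ge c\,(p/\rho)^n\ge c\,\mathrm e^{-(1+\eta/2)\vartheta nL}.$$

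On this event, $\langle\omega,X_t\rangle\ge nL-C$ and $|X_t|\le C\vartheta\Lambda$. Hence

$$\log U((1+\eta)b)\ge\frac\eta2\vartheta nL-C\vartheta-C\frac{\vartheta^3\Lambda^2}{\rho}.$$

Since $\vartheta^2\Lambda/\rho=O(1/\log\rho)$ and $\vartheta\ge\kappa$, this is at least $c\Lambda$. □

### 3.3. The range of validity of the connected series

Put $h(L)=-L^{-1}\log T(L)\in[0,\infty]$ and $h_*(L)=\inf_{L'\ge L}h(L')$.

**Theorem 3.4.** *Assume* (P1) *and $\Pi(y_\omega>0)>0$. As $\rho\to\infty$,*

$$R(t,\rho\omega)\sim\beta_c(\rho),\qquad \frac c\rho\le R(t,\rho\omega)\le\frac{C\log\rho}{\rho},\qquad \liminf_{\rho\to\infty}\frac{2\rho\,R(t,\rho\omega)}{\theta(\rho)}=1.$$

*If, in addition, $h(L)\le(1+o(1))h_*(L)$ as $L\to\infty$, then*

$$R(t,\rho\omega)\sim\frac{\theta(\rho)}{2\rho}.\tag{14}$$

**Proof.** Write $R=R(t,\rho\omega)$. Proposition 3.3 shows that $\beta_c\sim b$ and $R\ge(1-o(1))b$.

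Suppose that $R\ge(1+2\eta)b$ for some $\eta\in(0,1)$ and arbitrarily large $\rho$. Then $g(u)=\log U(bu)$ is holomorphic on $C_{1+2\eta}$. Since $|\Phi_t^\zeta|\le1$, we have $\Re g\le3b\rho^2\le C\rho\log\rho$. Proposition 3.3(i), used with $1/2$ in place of $\eta$, gives $|g|\le C\rho^{3/4}$ on $[1/4,1/2]$. By the Borel–Carathéodory inequality, $|g|\le C\rho\log\rho$ on a fixed smaller disc containing $[1/4,1+\eta]$. The two-constants inequality (15) now gives, with a fixed $\alpha>0$,

$$|g(1+\eta)|\le C\rho^{3\alpha/4}(\rho\log\rho)^{1-\alpha}=o(\Lambda).$$

This contradicts Proposition 3.3(ii). Hence $R\sim b\sim\beta_c$.

Next, if $2\rho\beta\le(1-\eta)\theta$, then $\log U(\beta)\le t\Psi(2\rho\beta\omega)\le C\rho^{1-\eta/2}$ by Lemma 3.2. In view of Proposition 3.3(ii), $\beta=(1+\eta)b$ is not in this range. Therefore

$$(1-o(1))\,\theta\le2\rho b\le\vartheta.$$

Together with (12), this proves the two-sided bound on $R$ and shows that the lower limit is at least $1$.

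It remains to compare $\vartheta$ with $\theta$. Let $\rho\to\infty$ along a sequence on which $h(\sqrt\rho)\le(1+o(1))h_*(\sqrt\rho)$. In

$$\theta=\inf_{L>0}\big(h(L)+L^{-1}\log\rho\big),$$

the values $L>\sqrt\rho$ give at least $h_*(\sqrt\rho)$, while $L=\sqrt\rho$ gives at most $(1+o(1))h_*(\sqrt\rho)$. So some $L\le\sqrt\rho$ attains the infimum up to a factor $1+o(1)$. For this $L$,

$$T(L)\ge \mathrm e^{-C\sqrt\rho\log\rho}\ge2\,\Pi(|y|>\Lambda).$$

Thus $T_\Lambda(L)\ge T(L)/2$, and $\vartheta\le(1+o(1))\theta$ along the sequence. This proves (14).

Finally, such a sequence always exists: take $\rho=L_j^2$, where $L_j\ge j$ and $h(L_j)\le(1+1/j)h_*(j)$. So the lower limit equals $1$. □

**Corollary 3.5.** *Assume* (P1) *and fix $t,\beta>0$. The integral (7) converges for all $\phi\in\mathbb R^d$ if and only if $\Pi=0$.*

**Proof.** If $\Pi\ne0$, Theorem 3.4 applies to some $\omega$ and gives $R(t,\rho\omega)\to0$. If $\Pi=0$, then $Z$ is a Gaussian integral without zeros in $\Re\zeta>0$, so $R=\infty$. Now use Theorem 2.5. □

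The additional condition in Theorem 3.4 holds for the three kinds of jumps in Table 1, whose entries follow by minimizing in (11). In all three cases, the leading order of $R$ does not depend on $t$, the drift or $D$. For larger $\beta$, the connected graphs still determine the log-density, through (8).

**Table 1.** The threshold for the Borel integral of the connected series

| Jumps in the direction $\omega$ | Asymptotics of $R(t,\rho\omega)$ |
|---|---|
| $\sup\{y_\omega:y\in\operatorname{supp}\Pi\}=\ell\in(0,\infty)$ | $\log\rho/(2\ell\rho)$ |
| $\log\Pi(y_\omega>L)\sim-L^2/(2\sigma^2)$ | $\sqrt{2\log\rho}/(2\sigma\rho)$ |
| $\log\Pi(y_\omega>L)\sim-\alpha L$ | $\alpha/(2\rho)$ |

## Appendix

### A.1. The two-constants inequality

Let $\Omega\subset\mathbb C$ be a bounded simply connected domain, $I\subset\Omega$ a non-degenerate compact segment and $J\subset\Omega$ a compact set. The two-constants theorem ([6], Section 4.3) provides $\alpha\in(0,1)$ such that every bounded holomorphic $f$ on $\Omega$ satisfies

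$$\sup_J|f|\le\big(\sup_I|f|\big)^\alpha\big(\sup_\Omega|f|\big)^{1-\alpha}.\tag{15}$$

**Lemma A.1.** *For $0<\delta<\pi/2$, there is $\alpha\in(0,1)$ with the following property, for every $\varrho>0$. If $f$ is holomorphic on $\Sigma(\delta,\varrho)$, with $|f|\le A$ there and $|f|\le A_0$ on $\Sigma(0,\varrho)$, then $|f|\le A_0^\alpha A^{1-\alpha}$ on $\Sigma(\delta/2,\varrho/2)$.*

**Proof.** Given $\zeta\in\Sigma(\delta/2,\varrho/2)$, apply (15) to $u\mapsto f(|\zeta|u)$ with $\Omega=\{1/2<|u|<2,\ |\arg u|<\pi/2+\delta\}$, $I=[1,3/2]$ and $J=\{|u|=1,\ |\arg u|\le\pi/2+\delta/2\}$. □

### A.2. Lindelöf regularization

**Lemma A.2.** *Let $g$ be continuous and of at most exponential growth on $[0,\infty)$. Suppose that its Laplace transform $f$ is $O(|u|^{-2})$ in a right half-plane and continues holomorphically along $(0,\infty)$. Then, for all $s>0$,*

$$f(s)=\lim_{\epsilon\searrow0}\int_0^\infty \mathrm e^{-s\tau}\tau^{-\epsilon\tau}g(\tau)\,\mathrm d\tau.$$

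**Proof.** The function $K_\epsilon(v)=\int_0^\infty \mathrm e^{-v\tau}\tau^{-\epsilon\tau}\,\mathrm d\tau$ is entire. In every sector $|\arg\tau|\le\gamma<\pi/2$, the factor $\tau^{-\epsilon\tau}$ decays faster than exponentially and is bounded uniformly in $\epsilon\le1$. For $|\arg v|\le2\gamma$, rotate the path to $\arg\tau=-\frac12\arg v$. This gives $|K_\epsilon(v)|\le C_\gamma/|v|$ and $K_\epsilon(v)\to1/v$.

For large $x>s$, Laplace inversion and Fubini's theorem yield

$$\int_0^\infty \mathrm e^{-s\tau}\tau^{-\epsilon\tau}g(\tau)\,\mathrm d\tau=\frac1{2\pi\mathrm i}\int_{x-\mathrm i\infty}^{x+\mathrm i\infty}f(u)K_\epsilon(s-u)\,\mathrm du.$$

For small $\delta$, the function $f$ is holomorphic near the rectangle $[s/2,x]+\mathrm i[-\delta,\delta]$. Replace the right side of this rectangle, which is part of the path, by the other three sides. On the new path, $s-u$ stays away from $0$ and within a sector $|\arg|\le2\gamma<\pi$. By dominated convergence, the limit is $(2\pi\mathrm i)^{-1}\int f(u)(s-u)^{-1}\,\mathrm du$. Closing the path to the right shows that this equals $f(s)$. □

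### A.3. Proof of Lemma 3.1

Let $\epsilon=|\zeta|M$ be small. All constants depend only on $d$ and $\delta$. By Cauchy's inequalities, the first and second derivatives of $K$ are bounded by $CM$ on $|\xi-\xi_0|\le\delta/2$. So $\xi\mapsto\xi_0-2\zeta\nabla K(\xi)$ is a contraction of the ball $|\xi-\xi_0|\le\delta/4$. Let $\xi$ be its fixed point and $x_*=\nabla K(\xi)$. Then $|x_*|\le CM$ and $|\xi-\xi_0|\le C\epsilon$.

With $Q(x)=\langle x-x_*,x-x_*\rangle$, we have

$$E\,\mathrm e^{\langle\xi_0,X\rangle-\zeta|X|^2}=\mathrm e^{K(\xi)+\zeta\langle x_*,x_*\rangle}J,\qquad J=E\,\mathrm e^{\langle\xi,X\rangle-K(\xi)-\zeta Q(X)}.$$

The exponent in the prefactor has modulus at most $CM$. It therefore suffices to show that $|J-1|\le1/2$. Let $N=\lceil M\rceil$ and $\delta'=\delta/(8\sqrt d)$. We expand $\mathrm e^{-\zeta Q}$ to order $N-1$.

*The terms of the expansion.* The term of order $j$ contributes $(-\zeta)^j\Delta^jF(0)/j!$ to $J$, where $\Delta=\sum_i\partial_{u_i}^2$ and

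$$F(u)=\exp\big(K(\xi+u)-K(\xi)-\langle x_*,u\rangle\big).$$

For $j=0$, this is $1$. For $|u|\le\delta/4$, we have $|F(u)|\le \mathrm e^{CM|u|^2}$. If $1\le j<N$, then $j\le M$, and Cauchy's inequality on the polydisc of radius $\delta'\sqrt{j/M}$ gives

$$\frac{|\zeta|^j}{j!}|\Delta^jF(0)|\le|\zeta|^j\frac{(2j)!}{j!}\Big(\frac{CM}{j}\Big)^j\le(C\epsilon)^j.$$

*The remainder.* It is at most $|\zeta Q|^N\max(1,\mathrm e^{-\Re(\zeta Q)})/N!$. Since $\Re\zeta\ge0$,

$$-\Re(\zeta Q(x))\le2|\zeta||x_*||x|+|\zeta||x_*|^2\le C\epsilon(|x|+M).$$

Furthermore,

$$|Q(x)|^N\le(|x|+|x_*|)^{2N}\le(2N)!\,\delta'^{-2N}\mathrm e^{\delta'(|x|+|x_*|)}.$$

Bounding $\mathrm e^{2\delta'|x|}$ by the sum of $\mathrm e^{2\delta'\langle\sigma,x\rangle}$ over $\sigma\in\{\pm1\}^d$, we obtain $E\mathrm e^{\langle\Re\xi_0,X\rangle+2\delta'|X|}\le2^d\mathrm e^M$. For small $\epsilon$, the remainder thus contributes at most

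$$\mathrm e^{CM}(C|\zeta|)^N\frac{(2N)!}{N!}\le(C\epsilon)^N,$$

because $M\le N\le2M$. Altogether, $|J-1|\le\sum_{j\ge1}(C\epsilon)^j\le1/2$ for small $\epsilon$. □
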